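\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\D}{{\cal D}}
\newcommand{\z}{\zeta}

\begin{document}

\begin{center}
{\Large \bf Soft-gluon corrections in hard-scattering processes\\[1mm]
through N$^4$LO at leading color}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
I derive master formulas for the soft-gluon corrections through N$^4$LO in processes with any number of massless partons, at leading color with $n_f/N_c$ fixed. They give all eight plus distributions at N$^4$LO and the whole soft-plus-virtual correction at NNNLO, in single-particle-inclusive and pair-invariant-mass kinematics. The soft matrix is reduced, to all orders, to products of one two-line function that is known to three loops. The only process-dependent input is the set of color-ordered virtual amplitudes.
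\end{abstract}

\section{Introduction}

Consider a collision $h_1+h_2\to F+X$ in which the observed system $F$ consists of any number of colorless particles and identified hadrons. The cross section is a convolution of parton densities and fragmentation functions with a partonic cross section $\hat\sigma$. We denote the physical momenta of the massless Born partons by $p_i$ and treat two kinds of threshold.
\begin{itemize}
\item[(a)] $F$ recoils against one massless parton $J$ of momentum $P=p_J$, and $s_4=p_X^2$. This is single-particle-inclusive kinematics.
\item[(b)] Every Born parton is incoming or identified. Either $F$ recoils against a massive colorless particle of momentum $P$, and $s_4=p_X^2-P^2$, or $F$ is the whole Born final state, $P$ is its momentum, and $s_4=s-P^2$. The latter is pair-invariant-mass kinematics.
\end{itemize}
In each case soft radiation of total momentum $k$ adds $2P\cdot k$ to $s_4$. As $s_4\to0$, the $n$-th order correction is dominated by $\delta(s_4)$ and by $\D_l=[\ln^l(s_4/M^2)/s_4]_+$ with $l\le 2n-1$. Here $M$ is a hard scale and $\D_l$ integrates to zero on $[0,M^2]$. The terms $\D_{2n-1-j}$ at fixed $j$ form a tower. In the moments
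\begin{equation}
\tilde\sigma(N)=\int_0^\infty ds_4\,e^{-Ns_4/M^2}\hat\sigma(s_4)
\end{equation}
these distributions become powers of $\lambda=-\ln\bar N$, with $\bar N=Ne^{\gamma_E}$, and can be resummed \cite{fact,fact2}.

Kidonakis \cite{NK} expanded the resummed cross section into master formulas through NNNLO. The three highest towers follow from one-loop data. The lower ones involve higher-loop soft matrices that have to be supplied for each process. Later progress depends on the number of colored Born partons.
\begin{itemize}
\item For two partons the plus distributions are known through N$^4$LO \cite{DMV,N4LO}.
\item For three partons in case (a) the soft function is known to three loops \cite{BBM,LS}. This is enough for NNNLO and for seven towers, but not for $\D_0$ at N$^4$LO.
\item For four or more partons, the threshold results known to us use soft functions of at most two loops \cite{HRSV,FPY,FK}.
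\end{itemize}

In this paper we obtain eight towers, the complete set of N$^4$LO plus distributions, and the NNNLO $\delta(s_4)$ term for any number of partons. We work at leading color: $N_c\to\infty$ with $\alpha_sN_c$ and $n_f/N_c$ fixed. We assume the standard threshold factorization, as Ref.~\cite{NK} does. We do not compute the $1/N_c$ corrections, so the problem in full color remains open.

The large-$N_c$ factorization of Wilson loops is classical \cite{largeN}, and the restriction of planar soft exchange to neighboring partons is familiar from amplitudes \cite{planar}. The closest recent use of this idea is the leading-color $N$-jettiness soft function at NNNLO \cite{Njet}. We evaluate no new loop integral. What we add is the reduction of the threshold soft matrix to the function of Refs.~\cite{LMP,LZ}, for every crossing and for both lightlike and timelike $P$, and the master formulas that follow from it.

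\section{Threshold resummation}

At leading power the partonic moments factorize as \cite{fact,fact2}
\begin{equation}
\tilde\sigma(N)=\tilde J\;{\rm tr}\,[H\tilde S],\qquad
\tilde S=\sum_X e^{-w\cdot k_X}\langle0|O^\dagger|X\rangle\langle X|O|0\rangle,\qquad
w=\frac{2NP}{M^2}.
\label{fact}
\end{equation}
Here $H$ is the color matrix of squared virtual amplitudes, including flux and averaging factors. The operator $O$ is the time-ordered product of semi-infinite Wilson lines $Y_i$ along the $p_i$, and $k_X$ is the momentum of the soft state. The factor $\tilde J$ is the moment of the inclusive jet function of $J$, and is absent in case (b). In this form $\tilde S$ includes the soft-collinear exponents of the incoming and identified partons. All factors are $\overline{\rm MS}$ subtracted in $4-2\epsilon$ dimensions. The renormalization and factorization scales equal $\mu$. We write $a=\alpha_s(\mu)/4\pi$ and $da/d\ln\mu^2=-\sum_{k\ge0}\beta_ka^{k+2}$.

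A color flow $\pi$ joins each color index of the Born partons to an anticolor index. A gluon carries one index of each kind. We call each joined pair $(ij)$ a dipole. At leading color, and to all orders in $a$, the resummed cross section is
\begin{equation}
\tilde\sigma(N)=\sum_\pi H_\pi\,
\exp\Big[F^J(\lambda+\ell_J)+{\sum_{(ij)\in\pi}}'F^S(2\lambda+\ell_{ij},x_{ij})\Big],
\label{main}
\end{equation}
where the prime omits the dipoles that contain $J$, and
\begin{equation}
\ell_J=\ln\frac{M^2}{\mu^2},\qquad
\ell_{ij}=\ln\frac{M^4s_{ij}}{\tau_i\tau_j\mu^2},\qquad
x_{ij}=1-\frac{P^2s_{ij}}{\tau_i\tau_j},
\end{equation}
with $s_{ij}=2p_i\cdot p_j$ and $\tau_i=2P\cdot p_i$. The function $H_\pi$ is the contribution of the squared color-ordered amplitude of the flow, and $F^J=\ln\tilde J$. The function $F^S$ is the same for every dipole of every process. Its second argument is $1$ in case (a) and lies in $[0,1)$ in case (b).

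Both functions, with first argument $L$, obey
\begin{equation}
\frac{dF}{d\ln\mu^2}=-G\,L-\gamma,\qquad
(G,\gamma)=\begin{cases}(\Gamma,\ \gamma^S)&\text{for }F^S,\\
(r_J\Gamma,\ \gamma^J)&\text{for }F^J,\end{cases}
\qquad \gamma^J=r_J\gamma^S-B_J.
\label{RG}
\end{equation}
Here $\Gamma$ is the quark cusp anomalous dimension and $\gamma^S$ is the Drell--Yan threshold anomalous dimension. The number $r_i$ is $1$ for quarks and $2$ for gluons, and $B_i$ is the coefficient of $\delta(1-z)$ in the diagonal splitting function.

We now derive the color structure of Eq.~(\ref{main}). The properties of $F^S$ are derived in Sec.~3.

Write each adjoint Wilson line as a fundamental line times an antifundamental one. Acting on the color tensor of the flow $\pi$, the operator $O$ produces one matrix $Y_iY_j^\dagger$ for each of the $R_0$ dipoles. The weight $e^{-w\cdot k_X}$ translates $O^\dagger$ by an imaginary vector. Hence $\tilde S_{\pi'\pi}$ is the expectation value, on a closed time path, of a product of $R$ traces, where $R$ is the number of cycles of the permutation $\pi'^{-1}\pi$. We have $R=R_0$ only if $\pi'=\pi$, and then each trace involves just the two directions of one dipole.

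A connected diagram of order $a^n$ and genus $g$ that joins $R'$ traces and has $b$ quark loops scales as
\begin{equation}
N_c^{2-2g-R'}\,(n_f/N_c)^b\,(aN_c)^n .
\end{equation}
Each connection between two traces therefore costs $1/N_c^2$, as does the difference between $U(N_c)$ and $SU(N_c)$ gluons. It follows that
\begin{equation}
\tilde S_{\pi\pi}=N_c^{R_0}\Big[\prod_{(ij)\in\pi}Z_{ij}+O(N_c^{-2})\Big],\qquad
\tilde S_{\pi'\pi}=O(N_c^{R_0-1})\quad(\pi'\ne\pi),
\label{planar}
\end{equation}
where
\begin{equation}
Z_{ij}=\frac1{N_c}\sum_{X,\,\rm colors}e^{-w\cdot k_X}\,
\big|\langle X|{\rm T}\,Y_iY_j^\dagger|0\rangle\big|^2 .
\label{Z}
\end{equation}
This counting uses only color factors. It holds diagram by diagram at any $\epsilon$, and so survives minimal subtraction. We absorb $N_c^{R_0}$ into $H_\pi$. The terms dropped are of relative order $1/N_c$ at most. They are of order $1/N_c^2$ unless two leading flows differ by a single transposition, as happens for identical quarks.

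Section 3 shows that $Z_{iJ}=1$ and that every other $Z_{ij}$ equals $\exp F^S$, which completes the derivation of Eq.~(\ref{main}). Applied to $gg\to H$, which has two dipoles, Eq.~(\ref{planar}) also shows that the gluon cusp and threshold anomalous dimensions are $2\Gamma$ and $2\gamma^S$. With these values, the second line of Eq.~(\ref{RG}) is the standard evolution equation of the jet function \cite{jet,N4LO}.

Scale independence checks the result to all orders. The planar hard functions \cite{planar,BN} and the endpoint parton densities or fragmentation functions $\tilde\phi_i$ satisfy
\begin{align}
\frac{d\ln H_\pi}{d\ln\mu^2}&=\Gamma\sum_{(ij)\in\pi}\ln\frac{s_{ij}}{\mu^2}
+\sum_i\Big(\frac{r_i}{2}\gamma^S-B_i\Big),\nonumber\\
\frac{d\ln\tilde\phi_i}{d\ln\mu^2}&=-r_i\Gamma\ln\frac{\bar N\tau_i}{M^2}+B_i .
\end{align}
Assign one of the $r_i$ logarithms of $\tilde\phi_i$ to each dipole that ends on $i$. A dipole without $J$ then collects $\Gamma(2\lambda+\ell_{ij})$, which its $F^S$ cancels. Each of the $r_J$ dipoles with $J$ collects $\Gamma(\lambda+\ell_J)$, because $s_{iJ}=\tau_i$, and $F^J$ cancels these. Let $n_d$ be the number of dipoles without $J$. Since $\sum_ir_i/2=n_d+r_J$, the remaining terms add up to $r_J\gamma^S-B_J-\gamma^J=0$.

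\section{The dipole function}

\paragraph{Crossing.}
We first show that $Z_{ij}$ does not depend on whether the two partons are incoming or outgoing. Crossing invariance of the corresponding soft integrals was noted by Duhr, Mistlberger and Vita \cite{N4LO}, and the second half of our argument follows Ref.~\cite{Trev}.

Let $j$ be outgoing. Making $i$ incoming amounts to $p_i\to-p_i$ in its Wilson line. In Feynman gauge, give each propagator a Schwinger parameter and perform the Gaussian integrals over the internal vertices. Each diagram for the amplitude in Eq.~(\ref{Z}) becomes an integral of a polynomial times $e^{i\Phi}$, with
\begin{equation}
\Phi=-\frac14\sum_{r<r'}\rho_{rr'}(y_r-y_{r'})^2+\sum_{b,r}\eta_{br}\,k_b\cdot y_r+\Phi_0 .
\end{equation}
The $y_r$ are the attachment points on the Wilson lines, the $k_b$ are the final momenta, and $\Phi_0$ does not depend on the $y_r$. The Gaussian is that of a resistor network, in which the $\rho_{rr'}$ are effective conductances and the $\eta_{br}$ are fractions of an injected current. All of them are nonnegative.

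On line $i$ put $y_r=\sigma\xi_rp_i$ with $\xi_r\ge0$ and $\sum\xi_r=1$. Because $p_i^2=0$, the phase is linear in $\sigma$. Its slope $\Omega$ is a sum of nonnegative multiples of $p_i\cdot p_j$ and $p_i\cdot k_b$. Diagrams with $\Omega\equiv0$ are scaleless. In the others, a term of degree $m$ in $p_i$ comes with $\sigma^{m-1}d\sigma$, and
\begin{equation}
\int_0^\infty d\sigma\,\sigma^{m-1}e^{i\sigma\Omega}
=(m-1)!\Big(\frac i\Omega\Big)^m
=(-1)^m\int_0^\infty d\sigma\,\sigma^{m-1}e^{-i\sigma\Omega}.
\end{equation}
The amplitude is thus unchanged by $p_i\to-p_i$.

Now compare two outgoing lines with two incoming ones. In either configuration, points on different rays are spacelike separated, and fields on the same null ray commute in dimensional regularization. The time ordering can therefore be dropped. Then $N_cZ_{ij}$ is the squared norm of $e^{-w\cdot\hat k/2}\,Y_iY_j^\dagger|0\rangle$, summed over colors, where $\hat k$ is the momentum operator. The $CPT$ operator is antiunitary and preserves the vacuum and $\hat k$. It maps the outgoing pair of lines to the transposed incoming pair, so the two norms are equal.

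\paragraph{Kinematics.}
Use light-cone components along $p_i$ and $p_j$, with $k^2=k^+k^--k_\perp^2$. Then
\begin{equation}
\frac{w^+w^-}{4}=\frac{N^2\tau_i\tau_j}{M^4s_{ij}},\qquad \frac{w_\perp^2}{w^+w^-}=x_{ij}.
\end{equation}
The distribution of the total soft momentum is Lorentz covariant and invariant under rescalings of $p_i$ and $p_j$. By dimensional analysis, its bare $n$-th order term is
\begin{equation}
dk^+dk^-\,dy\;(k^+k^-)^{-1-n\epsilon}\,\varphi_n(y,\epsilon),\qquad y=\frac{k^2}{k^+k^-}\in[0,1],
\end{equation}
times the uniform measure on transverse directions.

If $j=J$, then $w\propto p_j$ and the weight involves only one of $k^\pm$. The integral over the other is scaleless, so $Z_{iJ}=1$.

Otherwise, the transverse average of $e^{k_\perp\cdot w_\perp}$ is $\sum_r(k_\perp^2w_\perp^2/4)^r/[r!\,(1-\epsilon)_r]$. Integrating over $k^\pm$ term by term gives
\begin{equation}
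Z^{(n)}_{ij,\rm bare}=\Gamma_E(-n\epsilon)^2\Big(\frac{w^+w^-}{4}\Big)^{n\epsilon}
\int_0^1dy\,\varphi_n(y,\epsilon)\;{}_2F_1\big(-n\epsilon,-n\epsilon;1-\epsilon;\,x_{ij}(1-y)\big),
\label{rep}
\end{equation}
where $\Gamma_E$ is Euler's gamma function. Hence $\ln Z_{ij}$ is a function $F^S$ of $L=2\lambda+\ell_{ij}$ and $x=x_{ij}$ only, analytic for $x<1$.

For two incoming lines, $\exp F^S$ is by definition the fully differential soft function of Refs.~\cite{LMP,LZ}. The variables of Ref.~\cite{LZ} are $\nu^2=\mu^2e^L$ and the same $x$. This function obeys Eq.~(\ref{RG}) with anomalous dimensions that do not depend on $x$ \cite{LZ}, and at $x=0$ it is the Drell--Yan threshold soft function.

\paragraph{The lightlike limit.}
Case (a) lies on the boundary $x=1$, so we must check that the limits $x\to1$ and $\epsilon\to0$ commute. The part of ${}_2F_1(-n\epsilon,-n\epsilon;1-\epsilon;v)$ that is not analytic at $v=1$ is proportional to $(1-v)^{1+(2n-1)\epsilon}$. Collinear singularities are logarithmic, so near $y=0$ the function $\varphi_n$ is no worse than $\delta(y)$ or $y^{-1+O(\epsilon)}$. The only source of nonanalytic terms in Eq.~(\ref{rep}) is then the region $y\lesssim1-x$, which scales as $(1-x)^{1+O(\epsilon)}$. It vanishes at $x=1$ in either order of limits. Thus $F^S(L,1)$ is the limit of $F^S(L,x)$ and has the same anomalous dimensions, to all orders.

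\paragraph{Coefficients.}
We expand $\Gamma$, $\gamma$ and the boundary values $F(L=0)$ as $\sum_{n\ge1}a^n\Gamma_n$, $\sum_{n\ge1}a^n\gamma_n$ and $\sum_{n\ge1}a^nb_n$. Published results are to be taken at leading color, with $C_A=N_c$ and $C_F=C\equiv N_c/2$. The normalization is
\begin{equation}
\Gamma_1=4C,\qquad \gamma_1^S=0,\qquad \gamma_1^{J=q}=-3C,\qquad \gamma_1^{J=g}=-\beta_0,\qquad
b_1^S=C\,[2\z_2+4\,{\rm Li}_2(x)].
\end{equation}
The functions $b_2^S(x)$ and $b_3^S(x)$, and $\Gamma$ and $\gamma^S$ through three loops, are given in Eq.~(8) and Appendices B and C of Ref.~\cite{LZ}. The constants $b^J_{1,2,3}$ follow from the three-loop quark and gluon jet functions \cite{jet}.

At four loops, $\Gamma$, $B_q$ and $\gamma^S$ are known in closed form at leading color \cite{MRUVV,DMV}, where $\gamma^S$ is called $-f^q$. Numerically,
\begin{align}
\Gamma_4&=C\,(589.139\,N_c^3-431.614\,N_c^2n_f+47.710\,N_cn_f^2+2.454\,n_f^3),\nonumber\\
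\gamma_4^S&=C\,(613.455\,N_c^3-268.332\,N_c^2n_f-6.528\,N_cn_f^2-0.364\,n_f^3).
\end{align}
The collinear anomalous dimensions $\gamma^i_{\rm coll}=2B_i-r_i\gamma^S$ are known to four loops for quarks and gluons \cite{coll}. They give $\gamma^J=(r_J\gamma^S-\gamma^J_{\rm coll})/2$ to the same order.

At $x=1$ the harmonic polylogarithms of Ref.~\cite{LZ} become multiple zeta values, and the term $(1-1/x)H_{1,1}(x)$ vanishes. Reducing them, we find $b_1^S=6\z_2C$ and
\begin{align}
\frac{b_2^S}{C}={}&C_A\Big(\frac{2428}{81}+\frac{335}{9}\z_2-\frac{22}{9}\z_3-84\z_4\Big)
+n_f\Big(-\frac{328}{81}-\frac{50}{9}\z_2+\frac49\z_3\Big),\\
\frac{b_3^S}{C}={}&C_A^2\Big(\frac{5211949}{13122}+\frac{256739}{729}\z_2-\frac{87052}{243}\z_3
-\frac{26153}{27}\z_4\nonumber\\
&\qquad-\frac{484}{9}\z_2\z_3-\frac{572}{9}\z_5+\frac{1108}{9}\z_3^2+\frac{65333}{54}\z_6\Big)\nonumber\\
&+C_An_f\Big(-\frac{412765}{6561}-\frac{69254}{729}\z_2+\frac{1216}{81}\z_3+\frac{2320}{27}\z_4
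-\frac{248}{9}\z_2\z_3-\frac{40}{3}\z_5\Big)\nonumber\\
&+C_Fn_f\Big(-\frac{42727}{486}-\frac{385}{9}\z_2+\frac{2840}{81}\z_3+\frac{152}{9}\z_4
+\frac{112}{3}\z_2\z_3+\frac{224}{9}\z_5\Big)\nonumber\\
&+n_f^2\Big(-\frac{256}{6561}+\frac{392}{81}\z_2+\frac{880}{243}\z_3+\frac{220}{27}\z_4\Big).
\end{align}
These values test Eq.~(\ref{main}). The channel $qg\to qV$ has one dipole without $J$, so they must appear in the three-parton soft function, which was computed by different methods. Indeed, $b_1^S$ and $b_2^S$ agree with Ref.~\cite{BBM}. We have also compared the $C_A^2$ and $C_Fn_f$ parts of $b_3^S$ with Ref.~\cite{LS}, and they agree term by term.

\section{N$^4$LO master formulas}

With $F=\sum_na^nF_n(L)$, Eq.~(\ref{RG}) becomes
\begin{equation}
\partial_LF_n=G_nL+\gamma_n-\sum_{k=1}^{n-1}k\,\beta_{n-1-k}F_k,\qquad F_n(0)=b_n .
\end{equation}
Define $\kappa_n=\gamma_n-\sum_{k=1}^{n-1}k\beta_{n-1-k}b_k$. Integration gives
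\begin{align}
F_1={}&b_1+\kappa_1L+\tfrac12G_1L^2,\nonumber\\
F_2={}&b_2+\kappa_2L+\tfrac12(G_2-\beta_0\kappa_1)L^2-\tfrac16\beta_0G_1L^3,\nonumber\\
F_3={}&b_3+\kappa_3L+\tfrac12(G_3-2\beta_0\kappa_2-\beta_1\kappa_1)L^2\nonumber\\
&-\tfrac16(2\beta_0G_2+\beta_1G_1-2\beta_0^2\kappa_1)L^3+\tfrac1{12}\beta_0^2G_1L^4,\nonumber\\
F_4={}&b_4+\kappa_4L+\tfrac12(G_4-3\beta_0\kappa_3-2\beta_1\kappa_2-\beta_2\kappa_1)L^2\nonumber\\
&-\tfrac16(3\beta_0G_3+2\beta_1G_2+\beta_2G_1-6\beta_0^2\kappa_2-5\beta_0\beta_1\kappa_1)L^3\nonumber\\
&+\tfrac1{24}(6\beta_0^2G_2+5\beta_0\beta_1G_1-6\beta_0^3\kappa_1)L^4-\tfrac1{20}\beta_0^3G_1L^5 .
\label{Fn}
\end{align}
Every coefficient except $b_4$ is fixed by Sec.~3. In case (a), for example, the four-loop single logarithm of each dipole is
\begin{equation}
\kappa_4^S=C\,(-7922.8\,N_c^3+3707.1\,N_c^2n_f-719.8\,N_cn_f^2+41.8\,n_f^3).
\end{equation}

For a given flow, the exponent in Eq.~(\ref{main}) is $\sum_{n\ge1}\sum_{m=0}^{n+1}e_{nm}a^n\lambda^m$, where
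\begin{equation}
e_{nm}=\frac1{m!}\Big[\partial_L^mF_n^J(\ell_J)+2^m{\sum_{(ij)\in\pi}}'\partial_L^mF_n^S(\ell_{ij},x_{ij})\Big].
\label{enm}
\end{equation}
We separate the constant and logarithmic parts by writing
\begin{equation}
H_\pi\exp\Big(\sum_na^ne_{n0}\Big)=\sum_{k\ge0}a^kh_k,\qquad
\exp\Big(\sum_{n,m\ge1}e_{nm}a^n\lambda^m\Big)=1+\sum_{n,m\ge1}p_{nm}a^n\lambda^m .
\end{equation}
Here $h_0$ is the Born term of the flow, and $h_k$ requires the virtual corrections through $k$ loops. The nonzero $p_{nm}$ are $p_{n1}=e_{n1}$, $p_{12}=e_{12}$, and
\begin{align}
p_{24}&=\tfrac12e_{12}^2,\qquad p_{23}=e_{23}+e_{12}e_{11},\qquad p_{22}=e_{22}+\tfrac12e_{11}^2,\nonumber\\[1mm]
p_{36}&=\tfrac16e_{12}^3,\qquad p_{35}=e_{12}e_{23}+\tfrac12e_{12}^2e_{11},\nonumber\\
p_{34}&=e_{34}+e_{12}e_{22}+e_{11}e_{23}+\tfrac12e_{12}e_{11}^2,\nonumber\\
p_{33}&=e_{33}+e_{12}e_{21}+e_{11}e_{22}+\tfrac16e_{11}^3,\qquad p_{32}=e_{32}+e_{11}e_{21},\nonumber\\[1mm]
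p_{48}&=\tfrac1{24}e_{12}^4,\qquad p_{47}=\tfrac12e_{12}^2e_{23}+\tfrac16e_{12}^3e_{11},\nonumber\\
p_{46}&=e_{12}e_{34}+\tfrac12e_{23}^2+\tfrac12e_{12}^2e_{22}+e_{12}e_{11}e_{23}+\tfrac14e_{12}^2e_{11}^2,\nonumber\\
p_{45}&=e_{45}+e_{12}e_{33}+e_{11}e_{34}+e_{23}e_{22}+\tfrac12e_{12}^2e_{21}+e_{12}e_{11}e_{22}
+\tfrac12e_{11}^2e_{23}+\tfrac16e_{12}e_{11}^3,\nonumber\\
p_{44}&=e_{44}+e_{12}e_{32}+e_{11}e_{33}+e_{23}e_{21}+\tfrac12e_{22}^2+e_{12}e_{11}e_{21}
+\tfrac12e_{11}^2e_{22}+\tfrac1{24}e_{11}^4,\nonumber\\
p_{43}&=e_{43}+e_{12}e_{31}+e_{11}e_{32}+e_{22}e_{21}+\tfrac12e_{11}^2e_{21},\nonumber\\
p_{42}&=e_{42}+e_{11}e_{31}+\tfrac12e_{21}^2 .
\end{align}
The moments are then $\tilde\sigma=\sum_{n,m}g_{nm}a^n\lambda^m$, with
\begin{equation}
g_{n0}=\sum_\pi h_n,\qquad g_{nm}=\sum_\pi\sum_{k=0}^{n-1}h_k\,p_{n-k,m}\quad(m\ge1).
\end{equation}

To return to momentum space, note that $(s_4/M^2)^\omega/s_4=\delta(s_4)/\omega+\sum_l\omega^l\D_l/l!$ has the moment $\Gamma_E(\omega)N^{-\omega}$. Solving for $e^{\omega\lambda}$ and comparing powers of $\omega$ gives, at every order,
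\begin{equation}
\hat\sigma^{(n)}=a^n\sum_{m=0}^{2n}m!\,g_{nm}\Big[\Delta_m\,\delta(s_4)+\sum_{l=0}^{m-1}\frac{\Delta_{m-1-l}}{l!}\,\D_l\Big],
\label{inv}
\end{equation}
where $\sum_k\Delta_k\omega^k=\exp[-\sum_{k\ge2}\z_k(-\omega)^k/k]$. Thus $\Delta_0=1$, $\Delta_1=0$, and
\begin{gather}
\Delta_2=-\frac{\z_2}{2},\qquad\Delta_3=\frac{\z_3}{3},\qquad\Delta_4=\frac{\z_4}{16},\qquad
\Delta_5=\frac{\z_5}{5}-\frac{\z_2\z_3}{6},\nonumber\\
\Delta_6=\frac{\z_3^2}{18}-\frac{5\z_6}{128},\qquad
\Delta_7=\frac{\z_7}{7}-\frac{\z_2\z_5}{10}+\frac{\z_3\z_4}{48}.
\end{gather}

At NLO and NNLO we obtain
\begin{align}
\hat\sigma^{(1)}/a={}&2g_{12}\D_1+g_{11}\D_0+(g_{10}-\z_2g_{12})\,\delta(s_4),\\
\hat\sigma^{(2)}/a^2={}&4g_{24}\D_3+3g_{23}\D_2+(2g_{22}-12\z_2g_{24})\D_1
+(g_{21}-3\z_2g_{23}+8\z_3g_{24})\D_0\nonumber\\
&+(g_{20}-\z_2g_{22}+2\z_3g_{23}+\tfrac32\z_4g_{24})\,\delta(s_4).
\end{align}

The complete soft-plus-virtual correction at NNNLO is
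\begin{align}
\hat\sigma^{(3)}/a^3={}&6g_{36}\D_5+5g_{35}\D_4+(4g_{34}-60\z_2g_{36})\D_3\nonumber\\
&+(3g_{33}-30\z_2g_{35}+120\z_3g_{36})\D_2\nonumber\\
&+(2g_{32}-12\z_2g_{34}+40\z_3g_{35}+45\z_4g_{36})\D_1\nonumber\\
&+\big[g_{31}-3\z_2g_{33}+8\z_3g_{34}+\tfrac{15}{2}\z_4g_{35}+(144\z_5-120\z_2\z_3)g_{36}\big]\D_0\nonumber\\
&+\big[g_{30}-\z_2g_{32}+2\z_3g_{33}+\tfrac32\z_4g_{34}+(24\z_5-20\z_2\z_3)g_{35}\nonumber\\
&\qquad+(40\z_3^2-\tfrac{225}{8}\z_6)g_{36}\big]\,\delta(s_4).
\label{N3}
\end{align}

The plus distributions at N$^4$LO are
\begin{align}
\hat\sigma^{(4)}/a^4={}&8g_{48}\D_7+7g_{47}\D_6+(6g_{46}-168\z_2g_{48})\D_5\nonumber\\
&+(5g_{45}-105\z_2g_{47}+560\z_3g_{48})\D_4\nonumber\\
&+(4g_{44}-60\z_2g_{46}+280\z_3g_{47}+420\z_4g_{48})\D_3\nonumber\\
&+\big[3g_{43}-30\z_2g_{45}+120\z_3g_{46}+\tfrac{315}{2}\z_4g_{47}+(4032\z_5-3360\z_2\z_3)g_{48}\big]\D_2\nonumber\\
&+\big[2g_{42}-12\z_2g_{44}+40\z_3g_{45}+45\z_4g_{46}+(1008\z_5-840\z_2\z_3)g_{47}\nonumber\\
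&\qquad+(2240\z_3^2-1575\z_6)g_{48}\big]\D_1\nonumber\\
&+\big[g_{41}-3\z_2g_{43}+8\z_3g_{44}+\tfrac{15}{2}\z_4g_{45}+(144\z_5-120\z_2\z_3)g_{46}\nonumber\\
&\qquad+(280\z_3^2-\tfrac{1575}{8}\z_6)g_{47}+(5760\z_7-4032\z_2\z_5+840\z_3\z_4)g_{48}\big]\D_0 .
\label{N4}
\end{align}
The unknown constants $b_4$ and the four-loop hard function enter only $g_{40}$. They affect the $\delta(s_4)$ term at this order, which we do not determine, and none of the terms in Eq.~(\ref{N4}).

The same input, together with $\beta_3$, fixes eight towers at every higher order. To see this, give $a^n\lambda^m$ the weight $2n-m$. Weights add under multiplication, and by Eq.~(\ref{inv}) the term $\D_{2n-1-j}$ receives only weights up to $j$. The first missing coefficients are $b_4$ and the four-loop hard function, at $a^4\lambda^0$, and $\Gamma_5$, at $a^5\lambda^2$. All have weight eight.

We can compare with Ref.~\cite{NK}, where the expansion parameter is $4a$ and identified partons are to be counted with the incoming ones. From Eq.~(\ref{enm}),
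\begin{equation}
e_{12}=N_c(r_J+4n_d),\qquad e_{23}=-\tfrac13\beta_0N_c(r_J+8n_d),\qquad e_{34}=\tfrac16\beta_0^2N_c(r_J+16n_d).
\end{equation}
In the notation of that paper these equal $2c_3$, $-16X_3$ and $16\beta_0X_3-C_J\beta_0^2/3$ at leading color. For a single flow, absorb $A^c$ into $T_2$ and $T_1^c$ into $c_1$, and set $\mu=M$. Matching at NLO gives $e_{11}=4c_2$ and $h_1/h_0=4c_1+2\z_2c_3$, and Eq.~(\ref{Fn}) then gives $e_{22}=16X_2$. With these substitutions the $\D_5$, $\D_4$ and $\D_3$ terms of Eq.~(\ref{N3}) coincide with those of Ref.~\cite{NK}.

The formulas extend to a recoiling heavy quark of pole mass $m_Q$ and momentum $P$, as in $bg\to tW^-$. Equation~(\ref{planar}) does not depend on the directions of the lines, and the first half of the crossing argument needs only line $i$ to be lightlike. The dipole that contains the heavy quark is by definition the heavy-quark jet function, known to three loops \cite{bHQET}. Its logarithm has the form (\ref{Fn}) with $G=\Gamma/2$ and $L=2\lambda+\ln(M^4/m_Q^2\mu^2)$, and it enters the primed sum in Eq.~(\ref{enm}) in place of $F^J$. This supplies the universal input for all terms above except $\D_0$ at N$^4$LO, which needs the four-loop non-cusp anomalous dimension of that function. Other massive configurations require further dipole functions and are not covered.

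Three-loop amplitudes are available for four-parton scattering \cite{fourp} and for $V$+jet and $H$+jet production \cite{Vj,Hj}. For these processes Eqs.~(\ref{N3}) and (\ref{N4}) contain no unknown quantity. In boson production at large transverse momentum, the channels $qg\to qV$ and $gg\to gH$ have the single dipole $(12)$ in the primed sum, and $q\bar q\to gV$ has none. In single-hadron production, $1+2\to3+J$, the choice $M^2=\mu^2=s$ gives
\begin{equation}
\ell_{12}=\ln\frac{s^2}{tu},\qquad \ell_{13}=-\ell_{23}=\ln\frac tu ,
\end{equation}
with $t=(p_1-p_3)^2$ and $u=(p_2-p_3)^2$. For $gg\to gg$ the primed sum runs over $\{12,23\}$, $\{12,13\}$ or $\{13,23\}$, and the Born terms of these flows are in the ratio $t^2:u^2:s^2$. In applications, the towers that are known in full color should be kept exactly, with Eqs.~(\ref{N3}) and (\ref{N4}) supplying the rest. We have not studied the numerical size of the new terms or of the subleading-color corrections to them.

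\end{document}
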